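\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{epigraph}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\qc}{QC}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\risom}{\xrightarrow{\ \sim\ }}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
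\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title{Tensor products and integral transforms by adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ben-Zvi, Francis and Nadler which describes quasi-coherent sheaves on a fiber product of derived stacks both as a tensor product and as a category of linear functors. The tensor product formula comes from tensoring the pullback--pushforward adjunction of one factor with the other factor and applying base change. This requires only that one factor be perfect and that the base have affine diagonal. In that generality the formula, together with the Yoneda lemma, yields the description of functors. We do not use the Barr--Beck theorem, descent along covers, or the theory of dualizable and rigid categories. The statements about perfect complexes follow as corollaries.
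\end{abstract}

\maketitle

\epigraph{\it Adjoint functors arise everywhere.}{S.~Mac Lane, \cite{ML}}

\tableofcontents

\section{Introduction}

The subject of this paper is a theorem of Ben-Zvi, Francis and Nadler \cite{BFN} on the linear algebra of the stable $\infty$-categories $\qc(X)$ of quasi-coherent sheaves on derived stacks. It says that fiber products of stacks correspond to tensor products of categories, and that linear functors are integral transforms. Our aim is to deduce it directly from the base change formula, which we also prove.

We work over a commutative derived ring $k$, in any of the three senses of \cite{BFN}: connective dg algebras in characteristic zero, simplicial commutative rings, or connective $\mathcal E_\infty$-rings. Throughout we consider a Cartesian square of derived stacks
\begin{equation}\label{square}
\vcenter{\xymatrix{
Z=X\times_Y X' \ar[r]^-{q}\ar[d]_{p} & X'\ar[d]^{g}\\
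X\ar[r]^-{f} & Y
}}
\end{equation}
and write $E\boxtimes N=p^*E\ot q^*N$. For $U\to Y$ we put $X_U=X\times_YU$.

\subsection{Perfect stacks}
Let $\Perf(X)\subset\qc(X)$ consist of the sheaves whose restriction to every affine is a perfect module. The following notion is from \cite{BFN}.

\begin{definition}
A derived stack $X$ is \emph{perfect} if its diagonal is affine and the natural functor $\Ind\Perf(X)\to\qc(X)$ is an equivalence. A morphism $X\to Y$ is \emph{perfect} if $X_U$ is perfect for every affine $U$ over $Y$.
\end{definition}

Affine derived schemes are perfect, and they are the only examples that the proof needs. Many others are given in \cite[Section 3.3]{BFN}.

\subsection{Tensors and functors}
Orlov \cite{Or}, Bondal--Larsen--Lunts \cite{BLL} and To\"en \cite{T} represented functors between derived categories of schemes by kernels. The theorem below extends their results to stacks. In it, $\Fun_{\qc(Y)}$ denotes colimit preserving $\qc(Y)$-linear functors, and tensors and functors of the small categories $\Perf$ are exact and $k$-linear.

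\begin{theorem}\label{main}
Let $Y$ be a derived stack with affine diagonal, and let $X'$ be any derived stack over $Y$.
\begin{enumerate}
\item If $X$ is a perfect stack over $Y$, external product gives an equivalence
$$\qc(X)\ot_{\qc(Y)}\qc(X')\risom\qc(X\times_YX').$$
If $X$ and $X'$ are both perfect, it also gives an equivalence
$$\Perf(X)\ot\Perf(X')\risom\Perf(X\times X').$$
\item If $X\to Y$ is a perfect morphism, the assignment $K\mapsto q_*(K\ot p^*(-))$ is an equivalence
$$\qc(X\times_YX')\risom\Fun_{\qc(Y)}(\qc(X),\qc(X')).$$
If $X$ is a smooth and proper perfect stack, it also gives an equivalence
$$\Perf(X\times X')\risom\Fun(\Perf(X),\Perf(X')).$$
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.2]{BFN}, except that there the first equivalence is stated with $X$, $Y$ and $X'$ all perfect.

Here is the argument. Base change and the projection formula combine into one identity,
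$$g^*f_*E\ot N\simeq q_*(E\boxtimes N).$$
The right side is the pushforward to $X'$ from the fiber product. The left side is also a pushforward to $X'$, namely the functor $f_*\ot\id$ on the tensor product of categories. So the two categories have the same morphisms out of any object pulled back from $X'$. Twisting by a perfect complex on $X$ preserves this agreement, and such twists generate both categories. This proves the tensor product formula.

For functors we may assume $X'=\Spec A$, and we apply the same formula with $X'$ as the perfect factor. It turns functors out of $\qc(X)$ into $A$-linear functionals on $\qc(Z)$. The Yoneda lemma identifies these with sheaves on $Z$.

\begin{remark}[Earlier proofs]
The proof in \cite{BFN} starts with products over $k$. It passes to fiber products by rewriting the bar construction as a totalization and comparing two monads. It then constructs a self-duality of $\qc(X)$, and reaches a general base through a separate study of modules over algebra objects.

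The shortest later proof we know is that of Gaitsgory and Rozenblyum \cite[Chapter 3, Proposition 3.5.3]{GR}; see also Lurie \cite[Section 9.4]{SAG}. It commutes the tensor product past a limit over affines. For perfect stacks it rests on three structural results:
\begin{enumerate}
\item[(a)] the case of an affine morphism, obtained from the Barr--Beck theorem and the formula $\Mod_A(\cC)\ot_\cC\cM\simeq\Mod_A(\cM)$;
\item[(b)] the dualizability of compactly generated categories;
\item[(c)] the rigidity of $\qc(Y)$, together with the theorem that a module over a rigid category is dualizable if its underlying category is.
\end{enumerate}
To describe functors as integral transforms one needs in addition base change and an identification of the dual of $\qc(X)$. The base in part (2) requires a further reduction, since (c) can fail for it.

Our proof dispenses with (a) and (c). Affine base change becomes a special case of Theorem~\ref{tensor}, and no tensor product is ever commuted past a limit. Of (b) we keep only the underlying instance of the Yoneda lemma (Lemma~\ref{yoneda}). For tensor product formulas in other settings, proved with sheaves of categories or six-functor formalisms, see Stefanich \cite{S} and Kesting \cite{K}.
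\end{remark}

\begin{remark}[Sources]
The individual devices are known; our contribution is to arrange them so that nothing else is needed. Proposition~\ref{bc} is \cite[Proposition 3.10]{BFN}, which follows Lurie's thesis, and our proof is a compressed form of the one given there. Lemma~\ref{gen} adapts the generation arguments of \cite{BvdB} and \cite[Section 3.3]{BFN}. Tensoring an adjunction with a module category occurs in the proof of \cite[Proposition 4.1]{BFN}. The closest precedent we know for our use of it is Gaitsgory's full faithfulness theorem for ind-coherent sheaves \cite[Section 4.4]{G}. The reduction to an affine target is from \cite[Theorem 4.14]{BFN}. Corollary~\ref{small functors} uses the familiar method of resolving the diagonal; compare \cite[Section 8]{T}.
\end{remark}

\section{Preliminaries}\label{prelim}

This section lists the foundational facts we use. They are universal properties and general statements about adjoints, taken mostly from \cite{HTT,HA}.

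\subsection{$\infty$-categories}\label{cats}
Large categories are stable and presentable, and $\Hom$ denotes the mapping spectrum. A functor is \emph{continuous} if it preserves colimits. We write $\Fun^{\rm L}$ for continuous functors and $\Fun^{\rm ex}$ for exact ones. A set of objects \emph{generates} if its right orthogonal is zero, or equivalently if its closure under shifts and colimits is the whole category. A larger family generates if it contains such a set.

For a small stable category $\cP$, the Yoneda embedding and restriction give
\begin{equation}\label{ind}
\Ind\cP\simeq\Fun^{\rm ex}(\cP^{\rm op},\Sp),
\qquad
\Fun^{\rm L}(\Ind\cP,\cD)\simeq\Fun^{\rm ex}(\cP,\cD),
\end{equation}
and the second equivalence also holds for $k$-linear functors (\cite[5.3.5]{HTT}, \cite[1.4.2, 4.8.1]{HA}).

If a set of compact objects generates a category, then the compact objects form its \emph{thick closure}, that is, its closure under shifts, cones and retracts. The category is then the $\Ind$-category of its compact objects (\cite{N}, \cite[5.3.5]{HTT}). As in \cite{BFN}, the tensor product of small idempotent complete stable $k$-linear categories $\cP,\cP'$ is the category of compact objects of $\Ind\cP\ot_{\Mod_k}\Ind\cP'$.

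\subsection{Module categories}\label{modules}
Let $\cC$ be a commutative algebra in stable presentable categories. Its modules form a closed symmetric monoidal category, with tensor product $\ot_\cC$ and internal hom $\Fun_\cC$, and their limits are computed on underlying categories \cite[4.2.3, 4.5, 4.8.1]{HA}. Linear functors between modules are continuous by definition. We use the following facts.

\medskip
\noindent{\bf (M1)} For commutative $\cC$-algebras $\cM$ and $\cN$, the tensor product $\cM\ot_\cC\cN$ is their pushout as commutative algebras. Restriction from $\cN$-modules to $\cC$-modules has left adjoint $-\ot_\cC\cN$ and right adjoint $\Fun_\cC(\cN,-)$.

\medskip
\noindent{\bf (M2)} Pure tensors generate $\cM\ot_\cC\cN$. Indeed, a continuous functor from it to $\cD$ amounts to a linear functor $\cM\to\Fun^{\rm L}(\cN,\cD)$, so is zero if it kills pure tensors. Take $\cD$ to be the quotient by the subcategory they generate.

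\medskip
\noindent{\bf (M3)} The closed structure gives functors
$$\Fun_\cC(\cM,\cM')\to\Fun_\cC(\cM\ot_\cC\cN,\cM'\ot_\cC\cN),\qquad F\mapsto F\ot\id,$$
compatible with composition. Hence a linear adjunction $(L,R)$ with counit $\varepsilon$ gives an adjunction $(L\ot\id,R\ot\id)$ with counit $\varepsilon\ot\id$.

\medskip
\noindent{\bf (M4)} Let $L_i:\cM_i\to\cN_i$ be a morphism of diagrams of $\cC$-modules, with continuous right adjoints $R_i$. Suppose that the canonical maps $c\ot R_i(n)\to R_i(c\ot n)$ and $tR_i\to R_jt$ are equivalences, where $c\in\cC$ and $t$ runs over the transition functors. Then the $R_i$ form a morphism of diagrams of $\cC$-modules, compatibly with the units and counits. In particular, $(\lim L_i,\lim R_i)$ is a linear adjunction. This is the existence criterion for relative adjoints, the dual of \cite[Proposition 7.3.2.6]{HA}, applied to the fibrations encoding the diagrams and the actions; see also \cite[Corollary 4.7.4.18]{HA}.

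\subsection{Derived algebraic geometry}
We regard stacks as presheaves on affine derived schemes, with the usual size conventions. By definition $\qc(\Spec A)=\Mod_A$, and $\qc$ takes colimits of presheaves to limits of symmetric monoidal categories. Thus equivalences, colimits and tensor products of sheaves are determined on affines. A perfect complex $P$ has a perfect dual $P^\vee$, obtained by dualizing on each affine. We write $\Gamma(X,E)=\Hom(\cO_X,E)$.

Any $Y$ is the colimit of the affines over it, and colimits of presheaves commute with base change. For any $X\to Y$ we therefore have
\begin{equation}\label{limit}
\qc(X)\simeq\lim_{U\in\Aff/Y}\qc(X_U),
\qquad
\Gamma(X,E)\simeq\lim_{U\in\Aff/Y}\Gamma(X_U,E).
\end{equation}
Here and below we omit restrictions from the notation inside $\Gamma$. If $Y$ has affine diagonal, every morphism from an affine to $Y$ is an affine morphism.

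\section{Perfect stacks}

In this section we prove the two geometric facts on which the theorem rests. The first is the base change formula, and the second provides generators on a fiber product.

\subsection{Base change and the projection formula}
Borrowing a term from \cite{HR2}, we call $f:X\to Y$ \emph{concentrated} if $\Gamma(X_U,-)$ is continuous for every affine $U$ over $Y$. This property is stable under base change. Perfect morphisms have it, since the structure sheaf of a perfect stack is compact. In particular affine morphisms have it.

In the square \eqref{square}, let $\varepsilon:f^*f_*\to\id$ be the counit. For $E\in\qc(X)$ and $N\in\qc(X')$, define
$$\kappa:g^*f_*E\ot N\to q_*(E\boxtimes N)$$
to be adjoint to
$$q^*(g^*f_*E\ot N)\simeq f^*f_*E\boxtimes N\xrightarrow{\ \varepsilon\boxtimes\id\ }E\boxtimes N.$$
For $N=\cO_{X'}$ this is the base change map, and for $g=\id$ it is the map in the projection formula.

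\begin{prop}\label{bc}
If $f$ is concentrated, then $f_*$ is continuous and $\kappa$ is an equivalence for all $g$, $E$ and $N$. In particular, $(f^*,f_*)$ is a $\qc(Y)$-linear adjunction.
\end{prop}

\begin{proof}
Let $U=\Spec A$ map to $Y$, and let $F\in\qc(X_U)$. For an $A$-module $M$, the projection map
\begin{equation}\label{proj}
\Gamma(X_U,F)\ot_AM\to\Gamma(X_U,F\ot_AM)
\end{equation}
is an equivalence, because it is one for $M=A$ and both sides are continuous in $M$. Given $V=\Spec B\to U$, apply \eqref{limit} to $X_V\to X_U$:
$$\Gamma(X_V,F)\simeq\lim_{S\in\Aff/X_U}\bigl(\Gamma(S,F)\ot_AB\bigr)\simeq\Gamma(X_U,F\ot_AB).$$
This identifies the base change map $\Gamma(X_U,F)\ot_AB\to\Gamma(X_V,F)$ with \eqref{proj} for $M=B$, since the $S$-component of each is restriction to $S$ tensored with $B$.

So the right adjoints of the pullbacks $\qc(U)\to\qc(X_U)$ commute with restriction in $U$. The limit of these pullbacks is $f^*$. By (M4) with $\cC=\Sp$, we obtain
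\begin{equation}\label{local}
(f_*E)|_U\simeq\Gamma(X_U,E),
\end{equation}
compatibly with counits. Hence $f_*$ is continuous. The same formula holds for the concentrated morphism $q$, so the restriction of $\kappa$ to an affine $U$ over $X'$ is \eqref{proj} with $F=E|_{X_U}$ and $M=N|_U$. Thus $\kappa$ is an equivalence. The last assertion is (M4) for the single functor $f^*$.
\end{proof}

\subsection{Generators}

\begin{lemma}\label{gen}
Suppose that $X$ is perfect and $Y$ has affine diagonal. Then $f$ is concentrated, and for any $X'\to Y$ the objects $P\boxtimes N$, with $P\in\Perf(X)$ and $N\in\qc(X')$, generate $\qc(Z)$.
\end{lemma}

\begin{proof}
For an affine $U$ over $Y$, the projection $a:X_U\to X$ is an affine morphism. By Proposition~\ref{bc}, $a_*$ is continuous. It is also conservative: if $a_*F=0$, then by \eqref{local} $F$ vanishes on the affine $S\times_XX_U$ for every $S\in\Aff/X$, so $F=0$ by \eqref{limit}. Now $\Gamma(X_U,-)=\Gamma(X,a_*(-))$ is continuous, so $f$ is concentrated.

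Let $K\in\qc(Z)$ be right orthogonal to all $P\boxtimes N$. By adjunction, $q_*(p^*P^\vee\ot K)=0$ for every $P$. Restricting to an affine $U$ over $X'$ and using \eqref{local} for $q$, we get
$$0=\Gamma(X_U,a^*P^\vee\ot K)\simeq\Hom_X\bigl(P,a_*(K|_{X_U})\bigr).$$
The objects $P$ generate $\qc(X)$ and $a_*$ is conservative, so $K|_{X_U}=0$. As $U$ is arbitrary, $K=0$.
\end{proof}

\section{Tensor products and integral transforms}

We now prove the two assertions of Theorem~\ref{main} about quasi-coherent sheaves. We treat tensor products first and deduce the statement about functors from it.

\subsection{Sheaves on fiber products}
Put $\cT=\qc(X)\ot_{\qc(Y)}\qc(X')$, and denote its pure tensors by $E\ot_YN$. By (M1), $p^*$ and $q^*$ induce a continuous symmetric monoidal functor
$$\beta:\cT\to\qc(Z),\qquad E\ot_YN\mapsto E\boxtimes N.$$

\begin{theorem}\label{tensor}
If $X$ is perfect and $Y$ has affine diagonal, then $\beta$ is an equivalence for every $X'\to Y$.
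\end{theorem}

\begin{proof}
By Lemma~\ref{gen} and Proposition~\ref{bc}, the adjunction $(f^*,f_*)$ is $\qc(Y)$-linear. Tensoring it with $\qc(X')$ as in (M3) gives an adjunction
$$L=f^*\ot\id:\qc(X')\rightleftarrows\cT:f_*\ot\id=R,$$
in which
$$L(N)=\cO_X\ot_YN,\qquad R(E\ot_YN)=g^*f_*E\ot N,\qquad \beta L\simeq q^*.$$
Applying $\beta$ to the counit $\varepsilon\ot\id:LR\to\id$ gives a map $q^*R\to\beta$. Let $\theta:R\to q_*\beta$ be its adjoint. On $E\ot_YN$ the map $\theta$ is adjoint to $\varepsilon\boxtimes\id$, so it is the equivalence $\kappa$. Both $R$ and $q_*\beta$ are continuous, so $\theta$ is an equivalence by (M2).

Consider the map induced by $\beta$,
\begin{equation}\label{ff}
\Hom_\cT(s,t)\to\Hom_Z(\beta s,\beta t),
\end{equation}
and call $s$ \emph{good} if it is an equivalence for all $t$. For $s=L(N)$, adjunction identifies \eqref{ff} with $\Hom_{X'}(N,\theta_t)$, so $L(N)$ is good. If $s$ is good and $d\in\cT$ has a dual, then $d\ot s$ is good: since $\beta$ is symmetric monoidal, \eqref{ff} for $(d\ot s,t)$ is \eqref{ff} for $(s,d^\vee\ot t)$. Taking $d=P\ot_Y\cO_{X'}$, we see that $P\ot_YN$ is good for every $P\in\Perf(X)$.

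These objects generate $\cT$, by (M2) and because $\Perf(X)$ generates $\qc(X)$. Good objects are closed under shifts and colimits, so $\beta$ is fully faithful. Its essential image is then closed under shifts and colimits, and contains the generators of Lemma~\ref{gen}. Hence $\beta$ is an equivalence.
\end{proof}

\subsection{Functors over a general base}
We first describe linear functionals on a perfect stack. This is a standard form of the Yoneda lemma; compare \cite[Chapter 1, Section 7]{GR}.

\begin{lemma}\label{yoneda}
For a perfect stack $W$ over $\Spec A$, the assignment $K\mapsto\Gamma(W,K\ot-)$ is an equivalence
$$\qc(W)\risom\Fun_{\Mod_A}(\qc(W),\Mod_A).$$
\end{lemma}

\begin{proof}
First let the functionals take values in spectra. By \eqref{ind} and the duality $P\mapsto P^\vee$,
$$\Fun^{\rm L}(\qc(W),\Sp)\simeq\Fun^{\rm ex}(\Perf(W),\Sp)\simeq\Fun^{\rm ex}(\Perf(W)^{\rm op},\Sp)\simeq\qc(W).$$
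The functional $\Gamma(W,K\ot-)$ goes to $P\mapsto\Gamma(W,K\ot P^\vee)=\Hom(P,K)$, and hence to $K$. So the assignment gives an equivalence $\qc(W)\simeq\Fun^{\rm L}(\qc(W),\Sp)$.

For $W=\Spec A$ this equivalence is the linear functor $\Mod_A\to\Fun^{\rm L}(\Mod_A,\Sp)$ adjoint, by (M1), to the forgetful functor $\Mod_A\to\Sp$. Consequently, composition with the forgetful functor is an equivalence $\Fun_{\Mod_A}(\cM,\Mod_A)\simeq\Fun^{\rm L}(\cM,\Sp)$ for every $\Mod_A$-module $\cM$. Take $\cM=\qc(W)$.
\end{proof}

If $f$ is perfect, then $q$ is concentrated, and $q_*$ is linear by Proposition~\ref{bc}. We therefore have a functor
$$\Phi:\qc(Z)\to\Fun_{\qc(Y)}(\qc(X),\qc(X')),\qquad \Phi_K=q_*(K\ot p^*(-)).$$

\begin{theorem}\label{functors}
If $f$ is perfect and $Y$ has affine diagonal, then $\Phi$ is an equivalence for every $X'\to Y$.
\end{theorem}

\begin{proof}
Suppose first that $X'=\Spec A$. Then $Z$ is perfect, and $\Phi$ is the composite
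$$\qc(Z)\to\Fun_{\Mod_A}(\qc(Z),\Mod_A)\xrightarrow{\ -\circ p^*\ }\Fun_{\qc(Y)}(\qc(X),\Mod_A),$$
whose first arrow is the equivalence of Lemma~\ref{yoneda}. Apply Theorem~\ref{tensor} with the two factors exchanged, so that $\Spec A$ is the perfect one. It shows that $p^*$ exhibits $\qc(Z)$ as the induced module $\qc(X)\ot_{\qc(Y)}\Mod_A$. By (M1), the second arrow is an equivalence too.

In general, let $U$ run over $\Aff/X'$. By Proposition~\ref{bc} and (M4), the pushforwards $\qc(X_U)\to\qc(U)$ form a morphism of diagrams of $\qc(Y)$-modules with limit $q_*$. The assignment $K\mapsto K\ot p^*(-)$ is also natural in $U$. Since $\Fun_{\qc(Y)}(\qc(X),-)$ preserves limits, \eqref{limit} shows that $\Phi$ is the limit of the corresponding functors
$$\qc(X_U)\to\Fun_{\qc(Y)}(\qc(X),\qc(U)).$$
Each of these is an equivalence by the affine case.
\end{proof}

\section{Applications to perfect complexes}

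In this section we take $Y=\Spec k$ and deduce the two remaining assertions of Theorem~\ref{main}.

\subsection{Products}

\begin{cor}\label{small tensor}
Let $X$ and $X'$ be perfect. Then $X\times X'$ is perfect, and $\Perf(X\times X')$ is the thick closure of the external products of perfect complexes. Moreover, external product gives an equivalence
$$\Perf(X)\ot\Perf(X')\risom\Perf(X\times X').$$
\end{cor}

\begin{proof}
The stack $Z=X\times X'$ has affine diagonal. By Lemma~\ref{gen} and Proposition~\ref{bc}, $\Gamma(Z,-)=\Gamma(X',q_*(-))$ is continuous. Hence every $Q\in\Perf(Z)$ is compact, since $\Hom(Q,-)=\Gamma(Z,Q^\vee\ot-)$. By Lemma~\ref{gen} and the perfection of $X'$, the perfect complexes $P\boxtimes P'$ generate $\qc(Z)$. So every compact object lies in their thick closure and is therefore perfect. This proves the first two claims. For the last, pass to compact objects in Theorem~\ref{tensor}.
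\end{proof}

\subsection{Smooth and proper stacks}
As in \cite[Remark 4.9]{BFN}, smoothness and properness of $X$ enter only through two finiteness conditions:
\begin{enumerate}
\item[(S)] $\Delta_*\cO_X$ is perfect, where $\Delta:X\to X\times X$ is the diagonal;
\item[(P)] $\Gamma(X,P)$ is a perfect $k$-module for every $P\in\Perf(X)$.
\end{enumerate}
Lemma~\ref{geometric} below checks that the geometric notions imply them.

\begin{cor}\label{small functors}
Let $X$ be a perfect stack satisfying {\rm (S)} and {\rm (P)}. For any derived stack $X'$, the functor $\Phi$ restricts to an equivalence
$$\Perf(X\times X')\risom\Fun(\Perf(X),\Perf(X')).$$
\end{cor}

\begin{proof}
The morphism $X\to\Spec k$ is perfect by Corollary~\ref{small tensor}. So Theorem~\ref{functors} and \eqref{ind} identify $\qc(X\times X')$ with the exact $k$-linear functors $\Perf(X)\to\qc(X')$. Those with values in $\Perf(X')$ form a full subcategory. It remains to show that $K$ is perfect if and only if $\Phi_K$ preserves perfect complexes.

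For the forward implication it suffices that $q_*$ preserve perfect complexes. By base change we may assume that $X'$ is affine. By Corollary~\ref{small tensor} we need then only consider external products of perfect complexes, and $q_*(P\boxtimes P')\simeq\Gamma(X,P)\ot_kP'$ is perfect by (P).

Conversely, suppose that $\Phi_K$ preserves perfect complexes. Let $\pi_{ij}$ be the projections from $X\times X\times X'$, and consider the exact functor
$$\Theta:\qc(X\times X)\to\qc(X\times X'),\qquad\Theta(F)=\pi_{13*}(\pi_{12}^*F\ot\pi_{23}^*K).$$
Apply Proposition~\ref{bc} to the base change of $q$ along $q$, and then to the base change of the affine morphism $\Delta$ along $\pi_{12}$. This gives
$$\Theta(P\boxtimes Q)\simeq P\boxtimes\Phi_K(Q),\qquad
\Theta(\Delta_*\cO_X)\simeq\pi_{13*}(\Delta\times\id)_*K\simeq K.$$
By the first formula and Corollary~\ref{small tensor}, $\Theta$ preserves perfect complexes. By the second formula and (S), $K$ is perfect.
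\end{proof}

A reader who takes (S) and (P) as the meaning of smooth and proper now has all of Theorem~\ref{main}. For the geometric meaning, let $X$ be a derived Artin stack, flat over $k$, whose truncation $X_0=X\times\Spec\pi_0k$ is smooth and proper over $\pi_0k$. We quote three finiteness results, which are used nowhere else in the paper.
\begin{enumerate}
\item[(i)] A quasi-compact ordinary algebraic stack with finite, finitely presented diagonal and compact structure sheaf has finite cohomological dimension and is tame (\cite[Remark 4.6]{HR2}, \cite[Theorem C]{HR1}).
\item[(ii)] Pushforward along a proper tame morphism of ordinary algebraic stacks preserves perfect complexes, provided the morphism is pseudo-coherent and locally of finite Tor dimension. This is classical for schemes (see \cite{LN}). For noetherian stacks it follows from the coherence theorem \cite{Ol} and the projection formula. For the general case see \cite[Section 1]{HL}.
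\item[(iii)] A homologically bounded below module $M$ over a connective ring $A$ is perfect if $M\ot_A\pi_0A$ is perfect over $\pi_0A$ \cite[Proposition 2.7.3.2]{SAG}.
\end{enumerate}

\begin{lemma}\label{geometric}
A smooth and proper perfect stack $X$ satisfies {\rm (S)} and {\rm (P)}.
\end{lemma}

\begin{proof}
The stack $X_0$ is perfect by Corollary~\ref{small tensor}. Its diagonal is affine and proper, hence finite, so (i) applies. Its structure morphism and its diagonal over $\pi_0k$ are thus proper tame morphisms between smooth stacks. Morphisms between smooth stacks are local complete intersections, so (ii) gives (S) and (P) for $X_0$ over $\pi_0k$.

By Proposition~\ref{bc}, both $\Delta_*\cO_X$ and $\Gamma(X,P)$ therefore become perfect after base change to $\pi_0k$. The former is connective because $\Delta$ is affine. The latter is bounded below because $P$ is bounded below and its homotopy sheaves live on $X_0$, which has finite cohomological dimension. Now apply (iii) on each affine over $X\times X$, and over $k$.
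\end{proof}

Theorems~\ref{tensor} and~\ref{functors}, Corollaries~\ref{small tensor} and~\ref{small functors}, and Lemma~\ref{geometric} together prove Theorem~\ref{main}.

\end{document}
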